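\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\DI}{D^{\mathrm I}}
\newcommand{\T}{\mathcal T}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[An elementary proof of Chan's rigidity theorem]{An elementary proof of Chan's rigidity theorem for proper holomorphic maps between type-$\mathrm I$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M15, 32H35}

\begin{abstract}
Let $f:\DI_{p,q}\to\DI_{p',q'}$ be a proper holomorphic map between type-$\mathrm I$ bounded symmetric domains, with $p\ge q\ge2$ and $q'<\min\{2q-1,p\}$. Chan proved that $p'\ge p$, $q'\ge q$, and $f$ has the form $Z\mapsto\operatorname{diag}(Z,h(Z))$ up to automorphisms. We give a short, self-contained proof. It needs no rational extension of moduli maps, no CR geometry and no earlier rigidity theorem. Properness is used through radial limits on discs, and the bound on $q'$ through a dimension count for products with linear forms.
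\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tsai \cite{Tsai}, a proper holomorphic map between irreducible bounded symmetric domains of equal rank $\ge2$ is totally geodesic. This fails for targets of larger rank, but much rigidity survives if the rank increases only a little. For domains of type $\mathrm I$, results of this kind go back to Tu \cite{Tu} and Ng \cite{Ng15}. Kim--Zaitsev \cite{KZ} and Kim \cite{Kim} found a block diagonal normal form for maps that extend smoothly near a smooth boundary point. Chan \cite{Chan} obtained this normal form without any boundary regularity. The purpose of this article is to prove Chan's theorem by elementary means.

Write $M(r,s)$ for the space of complex $r\times s$ matrices and $Z^*$ for the conjugate transpose of $Z$. The type-$\mathrm I$ domain
\[ \DI_{r,s}:=\{Z\in M(r,s): I_s-Z^*Z>0\} \]
is the open unit ball of the operator norm. A map $f:\DI_{p,q}\to\DI_{p',q'}$ is of \emph{diagonal type} if, after composition with automorphisms of the two domains, it becomes
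\[ Z\longmapsto\begin{bmatrix}Z&0\\0&h(Z)\end{bmatrix} \]
for a holomorphic map $h:\DI_{p,q}\to\DI_{p'-p,q'-q}$. Blocks with no rows or no columns are omitted.

\begin{theorem}[Main Theorem; Chan {\cite[Theorem 1.1]{Chan}}]\label{thm:main}
Suppose $p\ge q\ge2$ and $q'<\min\{2q-1,p\}$. If $f:\DI_{p,q}\to\DI_{p',q'}$ is a proper holomorphic map, then $p'\ge p$, $q'\ge q$, and $f$ is of diagonal type.
\end{theorem}

We know of two earlier proofs. Chan starts from the rigidity theorems of Tsai and Ng. He constructs a moduli map between generalized complex balls, extends it to a rational map, and shows that the extension is proper. He then applies the classification of maps between hyperquadrics due to Baouendi--Huang \cite{BH} and Baouendi--Ebenfelt--Huang \cite{BEH}. Gao--Ng \cite{GN} have since simplified that classification, which accounts for one part of Chan's argument. The second proof is that of Kim--Mok--Seo \cite{KMS}. Their theorem is more general: it drops the condition $q'<p$ and covers other types of domains, and we do not recover these extensions. They use rational extension of moduli maps, CR geometry and varieties of minimal rational tangents.

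Our proof also produces a linear moduli map, but it obtains linearity near a single interior point. View $f(Z)$ as a subspace of $\C^{q'+p'}$. Radial limits show that these subspaces have a nonzero intersection $K$ as $Z$ runs over any $(p-1,q-1)$-subspace of the source (Section~\ref{sec:boundary}). Let $G(Z)$ be the span of the generic spaces $K$ attached to subspaces through $Z$. The key step is to study $G$ in place of $f$. A dimension count shows that the differential of $G$ has the form $X\mapsto SXP$ (Lemma~\ref{lem:count}). Symmetry of second derivatives and a Taylor expansion then show that $K$ comes from a linear map (Section~\ref{sec:linear}). The same radial limits show that this linear map is a multiple of an isometry, and the theorem follows (Section~\ref{sec:proof}).

Several ideas are borrowed. Proposition~\ref{prop:boundary} is the radial limit argument of Mok--Tsai \cite{MT}, arranged so as to retain a null vector. The spaces $K$ are a form of the moduli maps in \cite{Ng15,Chan,KMS}. The first part of the proof of Lemma~\ref{lem:count} is an infinitesimal counterpart of \cite[Proposition 4.4]{Chan}, which follows Ng \cite{Ng15}. The second part does the job of the lemmas of Faran \cite{Faran} and Huang \cite{Huang} in the theory of maps between balls. Lemmas~\ref{lem:cartan} and~\ref{lem:lines} are variants of \'E.~Cartan's lemma and of the local fundamental theorem of projective geometry. Related characterizations of linear maps are in \cite{Neretin,Mok,Ng13}. The final passage to block diagonal form corresponds to \cite[Lemma 6.1]{Chan}; see also \cite{Ng15,Seo}. Everything we need from these sources is proved below.

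\section{Preliminaries}

Besides basic function theory, we use only the following theorem of Fatou and F.~and M.~Riesz \cite[Chapters 11 and 17]{Rudin}. \emph{A bounded holomorphic function on the unit disc $\Delta$ has radial limits almost everywhere on $\partial\Delta$. Unless the function is identically zero, these limits are nonzero almost everywhere.}

From now on $f$ is as in Theorem~\ref{thm:main} and $D:=\DI_{p,q}$. Elements of $\C^n$ are columns, while $u$ and $\xi$ denote rows. Equip $V:=\C^q\oplus\C^p$ with the Hermitian form $Q(x,y):=|x|^2-|y|^2$, and define $Q'$ on $V':=\C^{q'}\oplus\C^{p'}$ in the same way. A vector is \emph{null} if the form vanishes at it. A subspace is \emph{isotropic} if all its vectors are null, and \emph{positive} if the form is positive definite on it.

Taking graphs, $Z\mapsto\Gamma(Z):=\{(x,Zx):x\in\C^q\}$, identifies $D$ with the set of positive $q$-dimensional subspaces of $V$. The isometry group $U(q,p)$ thus acts transitively on $D$ by automorphisms, and likewise for the target. We use only automorphisms of this kind. Put
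\[ F(Z):=\Gamma(f(Z))=\ker\,[\,f(Z),\,-I_{p'}\,]\subset V'. \]
This is a positive subspace of dimension $q'$.

Let $\mathcal M$ be the connected manifold of triples $(Z,x,u)$ with $Z\in D$, $0\ne x\in\C^q$ and $0\ne u\in M(1,p)$. Define
\begin{gather*}
\T_{x,u}:=\{X\in M(p,q):Xx=0,\ uX=0\},\qquad \Sigma(Z,x,u):=(Z+\T_{x,u})\cap D,\\
K(Z,x,u):=\bigcap_{Z'\in\Sigma(Z,x,u)}F(Z').
\end{gather*}
The convex sets $\Sigma(Z,x,u)$ are the $(p-1,q-1)$-subspaces of $D$. They are exactly the nonempty sets $\{Z'\in D:\ell\subset\Gamma(Z')\subset H\}$, where $\ell$ is a line and $H$ a hyperplane in $V$. Hence $U(q,p)$ permutes them. By definition,
\begin{equation}\label{eq:const}
K(Z',x,u)=K(Z,x,u)\qquad\text{for }Z'\in\Sigma(Z,x,u).
\end{equation}
Let $m$ be the minimum of $\dim K$ on $\mathcal M$, and let $\Omega\subset\mathcal M$ be the set where it is attained. Write $\Omega_Z:=\{(x,u):(Z,x,u)\in\Omega\}$.

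\begin{lemma}\label{lem:generic}
The set $\Omega$ is open and connected, and $K$ is a holomorphic map from $\Omega$ to the Grassmannian of $m$-dimensional subspaces of $V'$. Each $\Omega_Z$ is either empty or open and dense.
\end{lemma}

\begin{proof}
Locally on $\mathcal M$, choose a basis $X_i(x,u)$ of $\T_{x,u}$ that is holomorphic in $(x,u)$. By the identity theorem, $K(Z,x,u)$ is the common kernel of the matrices
\[ \Big[\,f\Big(Z+\sum_i t_iX_i(x,u)\Big),\,-I_{p'}\Big],\qquad |t|<\varepsilon. \]
So $\mathcal M\smallsetminus\Omega$ is locally the common zero set of the minors of order $p'+q'-m$ formed from their rows. It is therefore a proper analytic subset, which gives the assertions on $\Omega$ and $\Omega_Z$. Where one such minor is nonzero, Cramer's rule gives a holomorphic basis of $K$.
\end{proof}

\section{Boundary behaviour along discs}\label{sec:boundary}

For unit vectors $x\in\C^q$ and $y\in\C^p$, put $K_{x,y}(\zeta):=K(\zeta yx^*,x,y^*)$ for $\zeta\in\Delta$.

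\begin{proposition}[cf.\ Mok--Tsai \cite{MT}]\label{prop:boundary}
Let $k$ be the minimum of $\dim K_{x,y}$ on $\Delta$. For almost every $\zeta\in\partial\Delta$, the space $K_{x,y}(r\zeta)$ has dimension $k$ for $r$ near $1$, and it converges as $r\to1$ to a subspace $K_{x,y}(\zeta)$ containing a nonzero null vector. In particular, $m\ge1$.
\end{proposition}

\begin{proof}
Put $D_0:=D\cap\T_{x,y^*}$. For $X\in\T_{x,y^*}$ we have $\|\zeta yx^*+X\|=\max\{|\zeta|,\|X\|\}$. Hence $\Sigma(\zeta yx^*,x,y^*)=\zeta yx^*+D_0$.

Choose $\zeta_0\in\Delta$ with $\dim K_{x,y}(\zeta_0)=k$, and finitely many $X_i\in D_0$ such that $K_{x,y}(\zeta_0)=\bigcap_iF(\zeta_0yx^*+X_i)$. Let $\Lambda(\zeta)$ be the matrix with block rows
\[ [\,f(\zeta yx^*+X_i),\,-I_{p'}\,]. \]
It is bounded and holomorphic on $\Delta$. Its kernel contains $K_{x,y}(\zeta)$, so its rank is at most $p'+q'-k$. Some minor $\mu$ of this order is nonzero at $\zeta_0$. By the Fatou--Riesz theorem, for almost every $\zeta\in\partial\Delta$ the radial limit $\Lambda(\zeta)$ exists and $\mu(\zeta)\ne0$. Fix such a $\zeta$. For $r$ near $1$, the space $K_{x,y}(r\zeta)$ equals $\ker\Lambda(r\zeta)$ and has dimension $k$, and it converges to $\ker\Lambda(\zeta)$.

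By Montel's theorem, the maps $X\mapsto f(r\zeta yx^*+X)$ converge along some sequence $r\to1$ to a holomorphic map $f_\infty$ on $D_0$ with $\|f_\infty\|\le1$. Since $f$ is proper, $\|f_\infty(0)\|=1$. Choose a unit vector $a$ such that $b:=f_\infty(0)a$ is a unit vector. The maximum principle gives $b^*f_\infty(X)a\equiv1$, and hence $f_\infty(X)a\equiv b$. Thus the null vector $(a,b)$ lies in $\ker\Lambda(\zeta)$.

It follows that $k\ge1$, so $K(0,x,y^*)\neq0$ for all $x,y$. Applying this to the compositions of $f$ with automorphisms of $D$ gives $m\ge1$.
\end{proof}

\begin{corollary}\label{cor:plane}
Suppose $\Omega_0\ne\varnothing$. If a subspace $W\subset V'$ contains $K(Z,x,u)$ for all $(Z,x,u)\in\Omega$, then $W$ contains an isotropic subspace of dimension $2$.
\end{corollary}

\begin{proof}
As $\Omega_0$ is open and dense and $p,q\ge2$, there are orthonormal pairs $x_1,x_2\in\C^q$ and $y_1,y_2\in\C^p$ with $(x_i,y_i^*)\in\Omega_0$ for $i=1,2$. Apply Proposition~\ref{prop:boundary} to $K_i:=K_{x_i,y_i}$. Here $k=m$, so the limit spaces $K_i(\zeta)$ lie in $W$.

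Fix one limit space $K_1(\zeta_1)$ and a nonzero null vector $n_1=(a,b)$ in it. Since $F(0)$ is positive, $n_1\notin F(0)$. Hence the bounded holomorphic map $\zeta\mapsto f(\zeta y_2x_2^*)a-b$ is not identically zero, and its radial limits are nonzero almost everywhere. We can therefore choose a limit space $K_2(\zeta_2)$ that does not contain $n_1$. Let $n_2$ be a nonzero null vector in it.

For $r<1$, both $K_1(r\zeta_1)$ and $K_2(r\zeta_2)$ lie in the positive space $F(r\zeta_1y_1x_1^*+r\zeta_2y_2x_2^*)$. So $Q'\ge0$ on the two-dimensional span of $n_1$ and $n_2$. By the Cauchy--Schwarz inequality, this span is isotropic.
\end{proof}

\section{Three local lemmas}

The lemmas of this section do not involve $f$. The first is where the bound on $q'$ will be used.

\begin{lemma}\label{lem:count}
Let $L:M(p,q)\to M(e,d)$ be a nonzero linear map, where $d<\min\{2q-1,p\}$. Call a holomorphic map $(x,u)\mapsto a(x,u)\in\C^d$, defined on a product of balls avoiding $x=0$ and $u=0$, \emph{admissible} if
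\[ L(X)\,a(x,u)=0\qquad\text{for all }X\in\T_{x,u}. \]
If the values of the admissible maps span $\C^d$, then $L(X)=SXP$ for some $S\in M(e,p)$ and some $P\in M(q,d)$ of rank $q$.
\end{lemma}

\begin{proof}
Let $a$ be admissible. We first show that $L(X)a(x,u)=0$ whenever $Xx=0$. It suffices to treat $X=y\xi$ with $y\in\C^p$ and $\xi x=0$. Fix $x$ and $\xi$. The linear map $y\mapsto L(y\xi)a(x,u)$ vanishes when $uy=0$, so it equals $(uy)\,c(u)$ for a holomorphic vector $c(u)$. Suppose a component $c_j$ is not identically zero. Then $u_1c_j,\dots,u_pc_j$ are $p$ linearly independent functions of $u$ in the span of the $d$ components of $a(x,\cdot)$. This contradicts $d<p$, so $c\equiv0$.

Now fix $u$. By what we just proved,
\[ L(X)\,a(x,u)=R(x)Xx\qquad\text{for all }X\in M(p,q), \]
where $R(x)$ is a holomorphic $e\times p$ matrix. Let $\mathcal A$ be the span of the components of $a(\cdot,u)$. Taking matrix units for $X$, we see that $\ell s\in\mathcal A$ for every linear form $\ell$ on $\C^q$ and every entry $s$ of $R$. Let $s,t$ be entries that are not identically zero. The $q$-dimensional subspaces $\{\ell s\}$ and $\{\ell t\}$ of $\mathcal A$ meet in dimension at least $2q-d\ge2$. So there are linear forms $\ell_i,\ell_i'$, with $\ell_1$ and $\ell_2$ independent, such that
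\[ \ell_1t=\ell_1's,\qquad \ell_2t=\ell_2's. \]
Then $\ell_1\ell_2'=\ell_2\ell_1'$, so $\ell_1$ divides $\ell_1'$ and $t/s$ is constant. Consequently $R(x)=\rho(x)S$ for a scalar function $\rho$ and a constant matrix $S\ne0$.

Consider the following spaces of linear maps on $M(p,q)$:
\[ \mathcal E:=\{X\mapsto L(X)b: b\in\C^d\},\qquad \mathcal E_S:=\{X\mapsto SXx:x\in\C^q\}. \]
If $\rho\not\equiv0$, the vectors $\rho(x)x$ span $\C^q$, so the values of $a(\cdot,u)$ generate exactly the subspace $\mathcal E_S$ of $\mathcal E$. Letting $a$ and $u$ vary, we find that $\mathcal E$ is a sum of spaces $\mathcal E_S$ with $S\neq0$. Each has dimension $q$, and $\mathcal E_S\cap\mathcal E_{S'}=0$ unless $S$ and $S'$ are proportional. Since $\dim\mathcal E\le d<2q$, we have $\mathcal E=\mathcal E_S$ for a single $S$. This means that $L(X)b=SXPb$ for a linear surjection $P:\C^d\to\C^q$.
\end{proof}

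\begin{lemma}\label{lem:cartan}
Let $\phi$, $S$, $P$ be holomorphic matrix-valued maps on a connected open subset of $M(p,q)$, with $d\phi_Z(X)=S_ZXP_Z$. Assume that $S$ and $P$ have constant ranks.
\begin{enumerate}
\item If $\rank S\ge2$, then the kernel of $P_Z$ is independent of $Z$.
\item If $\rank P\ge2$, then the image of $S_Z$ is independent of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be a local holomorphic section of $\ker P$. Then $(\partial_X\phi)k=0$ for every constant $X$. Differentiating in a direction $Y$ and using the symmetry of second derivatives, we obtain
\[ SXP\,\partial_Yk=SYP\,\partial_Xk. \]
Fix a point and let $Y$ have rank one, with image $\C y$. Since $\rank S\ge2$, there is $y'$ with $Sy'\notin\C Sy$. For $X=y'\xi$, the left side is $(\xi P\,\partial_Yk)\,Sy'$ and the right side lies in $\C Sy$. So $\xi P\,\partial_Yk=0$ for every $\xi$. Matrices of rank one span $M(p,q)$, so all first derivatives of $k$ lie in $\ker P$. Hence $\ker P$ is constant. Part (2) is part (1) applied to $Z\mapsto\phi(Z^T)^T$.
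\end{proof}

\begin{lemma}\label{lem:lines}
Let $\psi$ be a vector-valued holomorphic map near $0\in\C^n$. Suppose that for each $w$ in a nonempty open set there are a vector $b(w)$ and a number $c(w)$ with
\[ \psi(tw)=\frac{t\,b(w)}{1+t\,c(w)}\qquad\text{for small }t\in\C. \]
Then $\psi=\psi_1/(1+c_1)$ for a linear map $\psi_1$ and a linear form $c_1$.
\end{lemma}

\begin{proof}
The homogeneous terms of $\psi$ satisfy $\psi_j(w)=(-c(w))^{j-1}\psi_1(w)$ on the open set. If $\psi_1=0$, then $\psi=0$. Otherwise let $\ell\ne0$ be a component of $\psi_1$, and let $\alpha,\beta$ be the corresponding components of $\psi_2,\psi_3$. Then $\alpha^2=\ell\beta$ as polynomials, so $c_1:=-\alpha/\ell$ is a linear form. It agrees with $c$ where $\ell\ne0$. Hence $\psi_j=(-c_1)^{j-1}\psi_1$ identically for all $j\ge1$.
\end{proof}

\section{Linearity of the moduli map}\label{sec:linear}

\begin{proposition}\label{prop:linear}
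Suppose $\bigcap_{Z\in D}F(Z)=0$. Then $m=1$, and there is a nonzero linear map $g:V\to V'$ such that $g(\Gamma(Z))\subset F(Z)$ for all $Z\in D$.
\end{proposition}

\begin{proof}
\emph{Step 1: the map $G$.} Put
\[ G(Z):=\sum_{(x,u)\in\Omega_Z}K(Z,x,u)\subset F(Z),\qquad d:=\max_{Z\in D}\dim G(Z). \]
Then $1\le d\le q'$, since $m\ge1$. At a point where $\dim G=d$, choose a basis of $G$ from the spaces $K$. By Lemma~\ref{lem:generic} it extends holomorphically to nearby points, where it is still a basis of $G$. So on some nonempty open set $U$, the map $G$ is a holomorphic map of constant rank into a Grassmannian. After an automorphism of $D$, we may take $U$ to be a connected neighbourhood of $0$, which we shrink when necessary. For $Z\in U$ the set $\Omega_Z$ is nonempty, and hence dense. We note the following fact.
\begin{equation}\label{eq:span}
\text{If a subspace $W$ contains $G(Z)$ for all $Z\in U$, then $\dim W\ge d+2$.}
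\end{equation}
Indeed, by Lemma~\ref{lem:generic} and the identity theorem, $W$ contains $K(Z,x,u)$ for all $(Z,x,u)\in\Omega$. By Corollary~\ref{cor:plane} it contains an isotropic plane, which meets the positive space $G(0)$ only in $0$.

\smallskip
\emph{Step 2: the differential of $G$.} Let $E:=G(0)$ and choose a complement $N$ of $E$ in $V'$. For $Z\in U$ write
\[ G(Z)=\{a+\phi(Z)a:a\in E\}, \]
where $\phi:U\to\operatorname{Hom}(E,N)$ is holomorphic and $\phi(0)=0$. We fix bases and regard $\phi$ as a matrix. By \eqref{eq:span}, $\phi$ is not constant. Since it has constant rank as a map on $U$, its differential vanishes nowhere.

Let $Z\in U$, $(x,u)\in\Omega_Z$ and $a+\phi(Z)a\in K(Z,x,u)$. By \eqref{eq:const}, this vector lies in $G(Z+X)$ for all small $X\in\T_{x,u}$. That is, $\phi(Z+X)a=\phi(Z)a$. Therefore
\begin{equation}\label{eq:kill}
d\phi_Z(X)\,a=0\qquad\text{for all }X\in\T_{x,u}.
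\end{equation}
Such vectors $a$ span $E$, and by Lemma~\ref{lem:generic} each is a value of a map that is admissible for $L=d\phi_Z$. Lemma~\ref{lem:count} gives
\[ d\phi_Z(X)=S_ZXP_Z,\qquad \rank P_Z=q. \]
The entries of $d\phi_Z$ are the products of an entry of $S_Z$ with an entry of $P_Z$. After normalizing a suitable entry of $S_Z$ to be $1$, both factors are therefore holomorphic near $0$. The rank of $S_Z$ is constant, because $d\phi_Z$ has rank $q\cdot\rank S_Z$.

\smallskip
\emph{Step 3: $P_Z$ is invertible.} Since $q\ge2$, Lemma~\ref{lem:cartan}(2) shows that the image $J$ of $S_Z$ is constant. As $\phi(0)=0$, we get $G(Z)\subset E\oplus J$ on $U$. So $\rank S_Z\ge2$ by \eqref{eq:span}. Now Lemma~\ref{lem:cartan}(1) shows that $C:=\ker P_Z$ is constant, and hence $\phi(Z)C=0$. Thus $C\subset F(Z)$ for all $Z\in U$, and so for all $Z\in D$. By hypothesis $C=0$.

We obtain isomorphisms $A_Z:=(\mathrm{id}+\phi(Z))P_Z^{-1}:\C^q\to G(Z)$, holomorphic in $Z\in U$. In \eqref{eq:kill} take $X=y\xi$ with $\xi x=0$, $uy=0$ and $S_Zy\ne0$. Such a $y$ exists because $\rank S_Z\ge2$. We get $\xi P_Za=0$ whenever $\xi x=0$, that is, $P_Za\in\C x$. Hence $m=1$ and
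\begin{equation}\label{eq:line}
K(Z,x,u)=\C A_Zx\qquad\text{for }Z\in U,\ (x,u)\in\Omega_Z.
\end{equation}

\smallskip
\emph{Step 4: the linear map.} We claim that
\begin{equation}\label{eq:well}
\C A_Zx=\C A_{Z'}x\qquad\text{if }Z,Z'\in U,\ x\ne0\text{ and }Zx=Z'x.
\end{equation}
Indeed, $Z'-Z$ has rank less than $q\le p$, so it lies in $\T_{x,u}$ for some $u\neq0$. Choose $(x_j,u_j)\in\Omega_Z$ tending to $(x,u)$, and $X_j\in\T_{x_j,u_j}$ tending to $Z'-Z$. By \eqref{eq:const} and \eqref{eq:line} we have $\C A_Zx_j=\C A_{Z+X_j}x_j$ for large $j$. The claim follows in the limit.

Let $e_1$ be the first standard basis vector of $\C^q$. Put
\[ v_0:=(e_1,0),\qquad V_0:=\{(x,y)\in V:e_1^*x=0\},\qquad b_0:=A_0e_1, \]
and choose a linear form $\lambda$ on $V'$ with $\lambda(b_0)=1$. For small $w=(x,y)\in V_0$, let $b_0+\psi(w)$ be the multiple of $A_{ye_1^*}(e_1+x)$ at which $\lambda=1$. Then $\psi$ is holomorphic and $\psi(0)=0$. By \eqref{eq:well},
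\begin{equation}\label{eq:psi}
b_0+\psi(x,y)\in\C A_Z(e_1+x)\qquad\text{whenever }Z\in U\text{ and }Z(e_1+x)=y.
\end{equation}

Consider the points $w=(x,y)\in V_0$ for which $x\ne0$ and $Z:=yx^*/|x|^2$ lies in $U$. They form a nonempty open subset of $V_0$, since $q\ge2$. For such a point, $Z(e_1+tx)=ty$. So \eqref{eq:psi} shows that $b_0+\psi(tw)$ is a multiple of $A_Ze_1+tA_Zx$ for small $t$. Taking $t=0$, we see that $A_Ze_1$ is a nonzero multiple of $b_0$. Hence, for a vector $b$ independent of $t$,
\[ \psi(tw)=\frac{b_0+tb}{1+t\lambda(b)}-b_0=\frac{t\,(b-\lambda(b)b_0)}{1+t\lambda(b)}. \]
By Lemma~\ref{lem:lines}, $\psi=\psi_1/(1+c_1)$ with $\psi_1$ and $c_1$ linear. Define the nonzero linear map $g:V\to V'$ by
\[ g(sv_0+w):=(s+c_1(w))\,b_0+\psi_1(w),\qquad s\in\C,\ w\in V_0. \]
For small $w$ we have $g(v_0+w)=(1+c_1(w))(b_0+\psi(w))$. By \eqref{eq:psi} and homogeneity, $g(x,Zx)\in F(Z)$ for all $(Z,x)$ near $(0,e_1)$. The identity theorem extends this to all of $D\times\C^q$.
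\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce to the setting of Proposition~\ref{prop:linear}. Assume, as we may, that $f(0)=0$. Then
\[ \bigcap_{Z\in D}F(Z)=\{(a,0):f(Z)a=0\text{ for all }Z\in D\}. \]
After a unitary change of coordinates in $\C^{q'}$, we can write $f=[\,f_0,\,0\,]$, where $f_0:D\to\DI_{p',q''}$ is proper, $1\le q''\le q'$, and the corresponding intersection for $f_0$ is zero. The map $f_0$ satisfies the hypotheses of the theorem. Since $U(q'',p')\subset U(q',p')$, the conclusion for $f_0$ implies the conclusion for $f$. So we may assume $\bigcap_ZF(Z)=0$. After an automorphism of $D$, we may also assume $\Omega_0\ne\varnothing$. Let $g$ be given by Proposition~\ref{prop:linear}.

Next we show that $g$ is a multiple of an isometry. Let $x,y$ be unit vectors with $(x,y^*)\in\Omega_0$. Every $Z\in\Sigma(\zeta yx^*,x,y^*)$ satisfies $Zx=\zeta y$, so $g(x,\zeta y)\in K_{x,y}(\zeta)$ for $\zeta\in\Delta$. Since $m=1$, the limit spaces in Proposition~\ref{prop:boundary} are null lines. Hence $g(x,\zeta y)$ is null for almost every $\zeta\in\partial\Delta$. By continuity and density,
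\[ Q'(g(x,y))=0\qquad\text{whenever }|x|=|y|=1. \]
Replacing $y$ by $\zeta y$ with $|\zeta|=1$ shows that $g(x,0)$ and $g(0,y)$ are orthogonal for $Q'$. It follows that $Q'(g(x,0))=-Q'(g(0,y))$ for all unit vectors $x$ and $y$. Thus $Q'\circ g=\kappa Q$ for a real constant $\kappa$. The spaces $\Gamma(Z)$ span $V$ and $g\ne0$, so some vector of some $\Gamma(Z)$ is sent to a nonzero vector of $F(Z)$. Hence $\kappa>0$, and we rescale $g$ so that $\kappa=1$.

Now $g(V)$ is a nondegenerate subspace of $V'$ of signature $(q,p)$. In particular, $q'\ge q$ and $p'\ge p$. Completing an orthonormal basis of $g(V)$ to one of $V'$, we find an element of $U(q',p')$ that carries $g(x,y)$ to $((x,0),(y,0))$ for all $x,y$. Compose $f$ with the corresponding automorphism. The inclusion $g(\Gamma(Z))\subset F(Z)$ then says that
\[ f(Z)=\begin{bmatrix}Z&B(Z)\\0&h(Z)\end{bmatrix} \]
with $B$ and $h$ holomorphic. From $\|f(Z)\|<1$ we get $\|h(Z)\|<1$ and $ZZ^*+B(Z)B(Z)^*<I_p$.

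It remains to show that $B=0$. Let $Z=\sum_js_jy_jx_j^*$ be a singular value decomposition of $Z\in D$, and fix $j$. For $\zeta\in\Delta$, the matrix $Z_\zeta:=Z+(\zeta-s_j)y_jx_j^*$ lies in $D$ and satisfies $y_j^*Z_\zeta=\zeta x_j^*$. Therefore
\[ |y_j^*B(Z_\zeta)|^2<1-|\zeta|^2, \]
and the maximum principle gives $y_j^*B(Z)=0$. As this holds for every $j$, we have $Z^*B(Z)=0$ on $D$. Differentiating with respect to the entries of $\overline Z$ yields $B\equiv0$. So $f$ is of diagonal type.
\end{proof}

\begin{remark}
The inequalities $q'<p$ and $q'<2q-1$ enter only through Lemma~\ref{lem:count}. For $d=2q-1$, the spaces $\{\ell s\}$ and $\{\ell t\}$ in its proof may meet in just a line, as they do when $s$ and $t$ are independent linear forms. The theorem itself fails at this value: Seo's generalized Whitney maps $\DI_{p,q}\to\DI_{2p-1,2q-1}$ \cite{Seo} are proper and not of diagonal type.
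\end{remark}

\end{document}
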